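\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\dto{\overset{(d)}{\longrightarrow}}

\title[Closed geodesics on random cusped surfaces]
{Central limit theorem for closed geodesics on random cusped surfaces through high moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the length spectrum of a Weil--Petersson random hyperbolic surface of genus $g$ with $n$ cusps. The number of closed geodesics with length in a fixed interval is asymptotically normal whenever $n\to\infty$ and $g=o(n^2)$, and this range is sharp. The proof uses high factorial moments, to which only isolated geodesics and crossing pairs contribute. The same estimates answer a question of Budd and Lions: as $g\to\infty$, the rescaled tight length spectrum has a Poisson limit, whatever the number of cusps.
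\end{abstract}

\maketitle

\section{Model and main results}

\subsection{Definitions and some notation}

Let $g,n\ge0$ with $2g-2+n>0$. The moduli space of hyperbolic surfaces of genus $g$ with $n$ labelled cusps has finite Weil--Petersson volume $V_{g,n}$. We denote by $X=X_{g,n}$ a surface sampled from the normalized volume. A \emph{geodesic} is closed, primitive and unoriented, but need not be simple. We write $\ell(\gamma)$ for its length, and set
\[
N_f:=\sum_\gamma f(\ell(\gamma)),\qquad v:=\frac{n^2}{2g+n},\qquad \theta:=\frac{2g}{2g+n}.
\]

For $n=0$ and $g\to\infty$, Mirzakhani and Petri \cite{MP} proved that the lengths converge to the Poisson process $\cP$ with intensity $(\cosh t-1)\,dt/t$. We consider the problem of finding the limit law when there are many cusps.

\begin{theorem}\label{Tmain}
Let $f$ be a bounded Borel function on $(0,\infty)$ with bounded support. There are continuous functions $\alpha_f$ and $\sigma_f\ge0$ on $[0,1]$ such that, if $v\to\infty$ and $\theta\to\theta_0$, then
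\[
\frac{N_f-v\,\alpha_f(\theta)}{\sqrt v}\dto\cN\bigl(0,\sigma_f^2(\theta_0)\bigr).
\]
If $f=\mathbf 1_{[a,b]}$ with $0\le a<b$, then $\sigma_f>0$ on $[0,1]$. Hence, along every sequence $(g,n)$ with $v\to\infty$,
\[
\frac{N_f-v\,\alpha_f(\theta)}{\sigma_f(\theta)\sqrt v}\dto\cN(0,1).
\]
\end{theorem}

The condition $v\to\infty$ means that $n\to\infty$ and $g=o(n^2)$. It allows $g$ to be fixed, or proportional to $n$, and it is sharp by Remark \ref{Rsharp}.

Most of the geodesics just counted become contractible in the closed surface $\bar X$ obtained by filling in the cusps. Following Budd and Lions \cite{BL}, a geodesic is \emph{tight} if it is not contractible in $\bar X$ and is the unique shortest closed curve of $X$ in its free homotopy class in $\bar X$. Let $\cL$ be the multiset of lengths of tight geodesics. The \emph{$\mu$-Boltzmann} surface is $X_{g,n}$, with $n$ chosen with probability proportional to $V_{g,n}\mu^n/n!$. Here $0\le\mu<\mu_c=0.0316\ldots$

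Budd and Lions proved that $\cL$, rescaled, converges to $\cP$ when $\mu_c-\mu=o(g^{-2})$, which corresponds to $n\gg g^3$. They asked whether this holds for every $\mu\to\mu_c$, whether there is a limit when $\mu$ stays away from $\mu_c$, and whether the number of cusps can be prescribed. All three answers are positive.

\begin{theorem}\label{Ttight}
Let $g\to\infty$, and let $z_*(\mu)$ be the first positive zero of the explicit function \eqref{etar}.
\begin{enumerate}
\item[(i)] For any $\mu_g\in[0,\mu_c)$, the $\mu_g$-Boltzmann surface satisfies $2z_*(\mu_g)\,\cL\dto\cP$.
\item[(ii)] For any $n=n_g\ge0$, the surface $X_{g,n}$ satisfies $2z_*(\mu_{g,n})\,\cL\dto\cP$, with $\mu_{g,n}$ given by \eqref{mugn}.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

For $n$ of order $\sqrt g$, Shen and Wu \cite{SW} found a Poisson limit for the short geodesics that cut off two cusps. Hide and Thomas \cite{HT1,HT2} studied geodesic counts in fixed genus, and obtained a Poisson limit for lengths of order $n^{-1/2}$. Leung \cite{Leung} proved a central limit theorem for long geodesics on closed surfaces. To our knowledge, the fluctuations of $N_f$ for fixed $f$ were not known in any regime with $v\to\infty$, even for $g=0$.

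Our method is the one that Janson and Th\'evenin \cite{JT} used for loops in meandric systems. By the principle of Gao and Wormald \cite{GW}, factorial moments of order $\sqrt v$ determine the limit. At this order, marked loops overlap only in pairs, and deleting the marked loops leaves an object that can be counted. The reduction to pairs was later used for planar maps in \cite{DHW}. Our substitution equation for the deleted parts is analogous to that for Borot's stuffed maps \cite{Borot}.

The volume estimates rest on the formulas of Budd and Zonneveld \cite{BZ} and adapt arguments of \cite{M13,MZ}. Wang et al.\ \cite{Wang} recently obtained large genus asymptotics of $V_{g,n}$ uniformly in $n$. Both they and Liu and Xu \cite{LX} determined Zograf's constant by deforming the spectral curve. Section \ref{S3} uses a deformation of this kind, and we claim no novelty for the asymptotics of $V_{g,n}$ itself. We give proofs because we need estimates that survive the perturbation caused by the marks.

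\section{Preliminaries}

\subsection{More notation}

The letters $c,C$ denote positive constants, which never depend on $g$ or $n$. We write $x\asymp y$ if $cy\le x\le Cy$. For a surface of genus $g$ with $m$ boundaries, $\chi:=2g-2+m$, and $V_{g,m}(x)$ is the volume for boundary lengths $x=(x_1,\dots,x_m)$. A cusp is a boundary of length $0$.

\subsection{The key tool: high moments and blocks}

For an integer $N\ge0$, we have $e^{uN}=\sum_r (N)_r(e^u-1)^r/r!$. If $N\asymp v$ and $u\asymp v^{-1/2}$, the terms that matter have $r\asymp\sqrt v$. We use the argument of \cite{GW,JT} in this summed form.

Let $H$ be a random finite graph with degrees at most a constant $D$. Its vertices have weights $f_\gamma\in[0,1]$, with sum $N$, and some of its edges are declared \emph{bad}. A vertex set $S$ is \emph{admissible} if every component of the induced graph is a single vertex, or a single edge that is not bad. Put
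\[
Z(u):=\sum_{S\text{ admissible}}\ \prod_{\gamma\in S}\bigl(e^{uf_\gamma}-1\bigr).
\]

\begin{lemma}\label{Lkey}
Consider a sequence of such graphs and of numbers $v\to\infty$, $\alpha=O(1)$, and let $\sigma^2$ be a real constant. Suppose that the expected number of bad edges is $o(v)$, and that
\[
\log\E Z(u)=v\alpha u+v\sigma^2u^2/2+o(1)\qquad\text{whenever }0\le u=O(v^{-1/2}).
\]
Then $\sigma^2\ge0$ and $N^*:=(N-v\alpha)/\sqrt v\dto\cN(0,\sigma^2)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{sandwich}
\exp\bigl(ue^{-Du}N\bigr)\le Z(u)\le e^{uN}.
\end{equation}
The upper bound is the sum over all sets $S$. For the lower bound, keep only independent sets, and add the vertices one at a time. Forbidding the neighbours of $\gamma$ divides the sum by at most $e^{Du}$. Thus adding $\gamma$ multiplies it by at least $1+e^{-Du}(e^{uf_\gamma}-1)\ge\exp(ue^{-Du}f_\gamma)$.

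Fix $\lambda>0$. Apply the lower bound with $ue^{-Du}=\lambda/\sqrt v$, where $u=\lambda/\sqrt v+O(1/v)$. This gives $\E e^{\lambda N^*}=O(1)$. Since $\lambda$ is arbitrary, $e^{\lambda N^*}$ is uniformly integrable. Also, $N/v$ is bounded in probability.

Now let $u=\lambda/\sqrt v$. Given $H$, put each $\gamma$ in $S$ independently, with probability $1-e^{-uf_\gamma}\le uf_\gamma$. Then $Z(u)e^{-uN}$ is the probability that $S$ is admissible. This fails only if $S$ contains a bad edge or a connected triple. Hence
\[
0\le1-Z(u)e^{-uN}\le u^2\,\#\{\text{bad edges}\}+2D^2u^3N,
\]
which tends to $0$ in probability. By uniform integrability,
\[
\E e^{\lambda N^*}=e^{-v\alpha u}\,\E Z(u)+o(1)\to e^{\sigma^2\lambda^2/2}.
\]
Convexity gives $\sigma^2\ge0$. The law of $N^*$ biased by $e^{N^*}$ has a moment generating function that converges near $0$, so it tends to $\cN(\sigma^2,\sigma^2)$. Removing the bias, $N^*$ converges vaguely, hence weakly, to $\cN(0,\sigma^2)$.
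\end{proof}

\subsection{Known facts on volumes}

Mirzakhani's integration formula \cite{M07} integrates a sum over multicurves of a given topological type by cutting along the curves. The pieces carry the product of their Weil--Petersson measures, and a curve of length $x$ contributes $x\,dx$. There is also a bounded symmetry factor, which is $1$ when we cut off discs with labelled cusps.

By \cite{M13}, see also \cite[(Ia)]{MZ}, we have, uniformly in all indices,
\begin{gather}
V_{g,m}\le V_{g,m}(x)\le e^{\sum x_i/2}V_{g,m},\qquad V_{g,m+1}\asymp\chi V_{g,m},\label{V1}\\
V_{g-1,n+2}+6\sum_{g_1+g_2=g}\sum_i\binom{n-2}{i}V_{g_1,i+2}V_{g_2,n-i}\le V_{g,n}.\label{V2}
\end{gather}
Terms with $\chi\le0$ or with a negative index are always zero. For fixed $m$, \cite[Theorem 1.2]{MZ} gives
\begin{equation}\label{V3}
V_{g,m}\asymp(4\pi^2)^\chi\,\Gamma(\chi-\tfrac12).
\end{equation}

Next, consider an even series and its reciprocal,
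\[
\eta(z)=\sum_{k\ge0}\frac{M_kz^{2k}}{(2k+1)!!},\qquad \frac1{\eta(z)}=\sum_{k\ge0}c_kz^{2k}.
\]
Let $F_g(t_0,t_1,\dots)$ be the Witten--Kontsevich generating function of $\psi$-class intersection numbers. For $d=(d_1,\dots,d_m)$ with $\chi>0$, define
\[
\br{d}_g:=\prod_i(2d_i+1)!!\cdot\frac{\partial^mF_g}{\partial t_{d_1}\cdots\partial t_{d_m}}
\quad\text{at } t_0=0,\ t_{k+1}=\delta_{k0}-M_k,
\]
and $T_{g,m}:=\br{0^m}_g$. These are polynomials in $M_0^{-1},M_1,M_2,\dots$

The Virasoro constraints and the KdV equation \cite{Kon,M07b} take the following form; cf.\ \cite{BZ}. For $\chi=1$, the non-zero values are $\br{0,0,0}_0=c_0$, $\br0_1=c_1/8$ and $\br1_1=c_0/8$. In all other cases,
\begin{gather}
\br{e,d}_g=\sum_{k\ge0}c_kQ_{e+k},\qquad\text{where}\label{vir}\\
Q_e=\sum_j(2d_j+1)\br{d_j+e-1,d_{\setminus j}}_g
+\frac12\sum_{p+q=e-2}\Bigl(\br{p,q,d}_{g-1}+\sum\br{p,d_I}_{g_1}\br{q,d_J}_{g_2}\Bigr).\notag
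\end{gather}
The last sum is over $g_1+g_2=g$ and over the splittings $I\sqcup J$ of the indices. Moreover,
\begin{equation}\label{kdv}
4\br{1,0^{m+1}}_g=T_{g-1,m+4}+6\sum_{g_1+g_2=g}\sum_i\binom mi T_{g_1,i+2}T_{g_2,m-i+2}.
\end{equation}
The definition and the dilaton equation give
\begin{equation}\label{dil}
\frac{\partial T_{g,m}}{\partial M_k}=-\frac{\br{k+1,0^m}_g}{(2k+3)!!},\qquad
\chi T_{g,m}=\sum_k\frac{M_k\br{k+1,0^m}_g}{(2k+3)!!}.
\end{equation}
The string equation says that $T_{g,m+1}=\cD T_{g,m}$, where $\cD:=c_0\sum_kM_{k+1}\,\partial/\partial M_k$. A direct calculation gives
\begin{equation}\label{der}
\cD\eta=\frac{c_0(z\eta)'-1}{z^2},\qquad \cD c_k=\sum_{i+j=k+1}c_ic_j+(2k+1)c_0c_{k+1}.
\end{equation}
By \eqref{vir}, for $m\ge1$, $\br d_g$ is a combination with non-negative coefficients of monomials
\begin{equation}\label{mono}
c_{k_1}\cdots c_{k_\chi}\quad\text{with}\quad k_1+\dots+k_\chi=3g-3+m-|d|,\qquad |d|:=\textstyle\sum d_i.
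\end{equation}

Finally, we recall the link with volumes from \cite{BZ}. Let $\nu$ be a formal power series in $\mu$, without constant term, whose coefficients are compactly supported finite measures on $[0,\infty)$. With $J_0$ the Bessel function, put
\[
y(r):=\int_0^rJ_0\bigl(2\pi\sqrt{2w}\bigr)dw,\qquad I_\ell(r):=\sum_k\frac{\ell^{2k}r^k}{2^kk!^2},\qquad Y(r):=y(r)-\int I_\ell(r)\,\nu(d\ell).
\]
Let $R$ be the series without constant term such that $Y(R)=0$, and take $M_k=Y^{(k+1)}(R)$. Then, for $\chi>0$,
\begin{gather}
\sum_{j\ge0}\frac1{j!}\int V_{g,m+j}(0^m,x)\,\nu^{\otimes j}(dx)=T_{g,m},\label{gf}\\
W(\ell):=\sum_{j\ge2}\frac1{j!}\int V_{0,1+j}(\ell,x)\,\nu^{\otimes j}(dx)=-\int_0^RY(r)I_\ell(r)\,dr.\label{disc}
\end{gather}
The second formula is the first variation of the genus zero generating function $\frac12\int_0^RY^2$. For $\nu=0$ we have $\eta(z)=\sin(2\pi z)/(2\pi z)$.

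\subsection{Some lemmas}

We call a series $P(\mu)$ \emph{$\chi$-positive} if $c_0^{-\chi}P$ has non-negative coefficients.

\begin{lemma}\label{Lpos}
If the coefficients of $\nu$ are positive measures, then $R$, $\log c_0$ and all $c_k/c_0$ have non-negative coefficients. Hence $\br d_g$ is $\chi$-positive for $m\ge1$.
\end{lemma}

\begin{proof}
Let a dot denote $\partial_\mu$, and put $i_k:=\int I_\ell^{(k)}(R)\,\dot\nu(d\ell)$. Then
\begin{equation}\label{dot}
\dot R=c_0i_0,\qquad \dot\eta=i_0\,\cD\eta-\sum_k\frac{i_{k+1}z^{2k}}{(2k+1)!!}.
\end{equation}
Write $-\log\eta=\sum q_kz^{2k}$. By \eqref{der},
\[
\dot q_k=i_0\bigl(c_{k+1}+(2k+2)c_0q_{k+1}\bigr)+\sum_{j\le k}\frac{c_{k-j}\,i_{j+1}}{(2j+1)!!}.
\]
Here $c_0=e^{q_0}$, and $c_k/c_0$ is a polynomial in $q_1,\dots,q_k$ with non-negative coefficients. At $\mu=0$, we have $R=q_0=0$, and $q_k\ge0$ by the product formula for the sine. The claim follows by induction on the order in $\mu$, and its last part by \eqref{mono}.
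\end{proof}

Fix $L$ such that $f$ vanishes outside $(0,L]$, and call a geodesic \emph{short} if its length is at most $L$. A \emph{block} is one short geodesic, or a pair of short geodesics that cross.

A block $B$ other than a simple geodesic fills a subsurface $\Sigma(B)$ with geodesic boundary. To obtain it, take a regular neighbourhood of $B$, add the complementary discs and once-punctured discs, and straighten the boundary. A geodesic avoids $B$ if and only if it avoids the interior of $\Sigma(B)$. Disjoint blocks fill subsurfaces with disjoint interiors.

\begin{lemma}\label{Lgeo}
On any hyperbolic surface, a short geodesic crosses at most $D=D(L)$ other short geodesics. The area and the boundary length of $\Sigma(B)$ are at most twice the total length of $B$, and thus at most $4L$.
\end{lemma}

\begin{proof}
By the collar lemma \cite{Buser}, there is $\varepsilon=\varepsilon(L)>0$ with the following property: if the injectivity radius at a point is less than $\varepsilon$, then the ball of radius $L$ around it lies in a collar or a cusp neighbourhood. Such a ball contains at most one geodesic. So the injectivity radius is at least $\varepsilon$ at a point $x$ where a short geodesic $\gamma$ crosses another one. Each short geodesic crossing $\gamma$ is freely homotopic to a loop at $x$ of length at most $2L$. Packing $\varepsilon$-balls in the universal cover bounds the number of classes of such loops.

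Each component of $\Sigma(B)\setminus B$ is a disc, or an annulus around a boundary or a cusp. By the isoperimetric inequality, its area is at most the length of its frontier along $B$. That frontier is also at least as long as the boundary geodesic, if there is one. Summing over the components gives the second claim.
\end{proof}

\section{A first case: surfaces without marks}\label{S3}

Fix $\varrho>1$ and $C_0$, and let $\|\cdot\|$ be the supremum norm on $|z|\le\varrho$. Let $\cK$ be the class of real even analytic functions $\eta$ on this disc such that
\[
\|\eta\|\le C_0,\quad C_0^{-1}\le c_k\le C_0,\quad |c_{k+1}-c_k|\le C_0\varrho^{-2k},\quad
A(\eta):=\int_0^1z^2\eta\,dz\ge C_0^{-1}.
\]

\begin{proposition}\label{PK}
Fix $m\ge1$. Uniformly in $g$, $d$ and $\eta\in\cK$:
\begin{enumerate}
\item[(i)] $0\le\br d_g\le CT_{g,m}$ and $T_{g,m+1}\asymp\chi T_{g,m}$.
\item[(ii)] $\br d_g=T_{g,m}\bigl(1+O(|d|^2/\chi)\bigr)$.
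\item[(iii)] $\chi T_{g,m}=(A+O(1/\chi))\,T_{g,m+1}$. This also holds for $m=0$.
\item[(iv)] Along any smooth path in $\cK$, $|\partial\log(A^\chi T_{g,m})|\le C\|\partial\eta\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Since $c_k\le Cc_{e+k}$, \eqref{vir} gives $\br{e,d}_g\le C\br{0,d}_g$. Apply this to each index. By \eqref{der}, $\cD c_k\asymp(k+1)c_k$, so $\cD$ multiplies each monomial \eqref{mono} by a factor of order $\chi$.

(ii): By (i), we may assume $g\ge2$. Let $a_h:=T_{h,1}$. By (i) and \eqref{kdv} with $m=0$,
\begin{equation}\label{ag}
g^3a_{g-1}+\sum_{h=1}^{g-1}h(g-h)a_ha_{g-h}\le Cga_g.
\end{equation}
The coefficients $c_k$ for $\nu=0$ are at least $1$. Thus \eqref{mono} and \eqref{V3} give $a_h\le C_0^{2h}V_{h,1}\le(Ch)^{2h}$. Iterating $a_{g-1}\le Ca_g/g^2$, we obtain $a_ha_{g-h}\le(Ch/g)^{2h}a_g$ for $h\le g/2$. For a small constant $\delta$, these bounds sum to $O(a_g/g^2)$ over $h\le\delta g$. Using \eqref{ag} for $\delta g<h\le g/2$, we conclude that
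\[
\sum_{h=1}^{g-1}a_ha_{g-h}\le Ca_g/g.
\]

Now consider \eqref{vir} with $m$ indices in all, and recall that $T_{g,m}\asymp g^{m-1}a_g$. By (i), the brackets in $Q_e$ are bounded by constants times $T_{g,m-1}$ (if $m\ge2$), $T_{g-1,m+1}$, products with a factor of genus $0$, and $g^{m-1}\sum_ha_ha_{g-h}$. Each of these is $O(T_{g,m}/g)$. Hence $Q_e\le C(1+e+|d|)T_{g,m}/g$ and, with $c_{-1}=0$,
\[
\br{e,d}_g-\br{e+1,d}_g=\sum_k(c_k-c_{k-1})Q_{e+k}=O\bigl((1+e+|d|)\,T_{g,m}/g\bigr).
\]
Lowering the indices one step at a time proves (ii).

(iii), (iv): Note that $A=\sum M_k/(2k+3)!!$, and insert (ii) in \eqref{dil}. This gives (iii), and
\[
\partial T_{g,m}=-T_{g,m+1}\bigl(\partial A+O(\|\partial\eta\|/\chi)\bigr).
\]
By (i) and (iii), $T_{g,m+1}/T_{g,m}=\chi/A+O(1)$, and (iv) follows.
\end{proof}

We apply this to $\nu=\mu\delta_0$. Let $r_c$ be the first zero of $y'$. Then $2r_c<0.15$ and $\mu_c=y(r_c)<0.032$. For $\mu=y(r)$ with $0\le r\le r_c$, we have $R=r$, and termwise integration shows that
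\begin{equation}\label{etar}
\eta(z)=\int_0^1J_0\Bigl(2\pi\sqrt{2r+z^2(1-w^2)}\Bigr)\,dw.
\end{equation}

\begin{lemma}\label{Lzeros}
As a function of $z^2$, \eqref{etar} has only simple, real, non-negative zeros.
\end{lemma}

\begin{proof}
A change of variables gives $z\eta(z)=\int_r^{r+z^2/2}y'(w)(z^2+2r-2w)^{-1/2}dw$. Comparing with the case $r=0$, we get
\[
z\eta(z)=\frac{\sin(2\pi\sqrt{z^2+2r})}{2\pi}-\int_0^r\frac{y'(w)\,dw}{\sqrt{z^2+2r-2w}}.
\]
When $\sqrt{z^2+2r}=(2k+1)/4$ with $k\ge1$, we have $z>0.64$. The integral is then at most $\mu_c/z<1/(2\pi)$, so $\eta$ has sign $(-1)^k$. Since $\eta(0)\ge0$, there are $k$ distinct non-negative zeros $z^2$ inside the circle $|z^2+2r|=(2k+1)^2/16$.

On this circle, for large $k$, the sine is bounded away from $0$ and the integral is $O(1/k)$. By Rouch\'e's theorem, $\eta$ has as many zeros inside it as $\sin(2\pi\sqrt{z^2+2r})/\sqrt{z^2+2r}$, namely $k$.
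\end{proof}

Let $z_*^2$ be the smallest zero. It is analytic in $r$ and vanishes only at $r_c$. Write $\eta(z)=(z_*^2-z^2)\zeta(z^2)$, so that $\zeta(0)>0$, and define
\begin{equation}\label{norm}
\tilde\eta(z):=(1-z^2)\frac{\zeta(z_*^2z^2)}{\zeta(0)},\qquad
\cA:=\int_0^{z_*}z^2\eta\,dz=M_0z_*^3A(\tilde\eta).
\end{equation}
For $r<r_c$ we have $\tilde\eta(z)=\eta(z_*z)/M_0$, and homogeneity gives
\begin{equation}\label{scale}
\br d_g(\eta)=z_*^{m+2|d|}\,\cA^{-\chi}\cdot A(\tilde\eta)^\chi\br d_g(\tilde\eta).
\end{equation}

The function $\zeta$ has order $1/2$ and positive zeros, so $1/\zeta$ has non-negative coefficients. The $c_k$ of $\tilde\eta$ are the partial sums of the coefficients of $\zeta(0)/\zeta(z_*^2z^2)$, and hence are at least $1$. By Lemma \ref{Lzeros} and compactness, $\tilde\eta$ describes an analytic path in a fixed class $\cK$ as $r$ runs through the closed interval $[0,r_c]$.

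We will use the elementary bound, for fixed $q\ge2$,
\begin{equation}\label{gam}
\sum_{\chi_1+\dots+\chi_q=\chi,\ \chi_i\ge1}\ \prod_i\Gamma(\chi_i-\tfrac12)=O\bigl(\Gamma(\chi-\tfrac12)/\chi\bigr).
\end{equation}

\begin{corollary}\label{Cvol}
Let $\nu=\mu\delta_0$ and fix $m\ge0$, with $g$ large if $m=0$. Uniformly for $0\le\mu<\mu_c$,
\begin{equation}\label{Tsize}
T_{g,m}\asymp z_*^m(2\cA)^{-\chi}\,\Gamma(\chi-\tfrac12).
\end{equation}
Moreover, $T_{g,m+1}\sim(\chi z_*/\cA)\,T_{g,m}$ and $T_{g-1,m+2}\sim4z_*^2\,T_{g,m}$ as $g\to\infty$.
\end{corollary}

\begin{proof}
At $\mu=0$ we have $z_*=1/2$ and $\cA=1/(8\pi^2)$, so \eqref{Tsize} is \eqref{V3}. For $m\ge1$, Proposition \ref{PK}(iv) and \eqref{scale} extend it to all $\mu$. Part (iii) gives the case $m=0$ and the first equivalence. By \eqref{gam}, the double sum in \eqref{kdv} is negligible. So part (ii) gives the second equivalence for $m\ge2$, and the first one extends it to $m=0,1$.
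\end{proof}

\section{Extension to marked geodesics}\label{S4}

In this section $n\to\infty$ and $g$ is arbitrary. Until the final proof, $0\le f\le1$.

\subsection{Deleting the blocks}

Call the first six cusps \emph{special}. A \emph{cap} is a closed punctured disc in $X$ with geodesic boundary and without special cusps. A block is \emph{local} if it lies in a cap. A local block $B$ lies in a smallest cap, bounded either by $B$ itself or by the outer boundary of $\Sigma(B)$. The smallest caps of disjoint local blocks are nested or disjoint.

Let $H$ be the graph of local short geodesics, in which two are adjacent if they cross. Set $f_\gamma=f(\ell(\gamma))$, and call an edge bad if the pair is not local. The admissible sets in Lemma \ref{Lkey} are then the unions of disjoint local blocks. Our aim is to estimate the coefficients of
\[
G(\mu,u):=\sum_{n\ge6}\frac{\mu^{n-6}}{(n-6)!}\,V_{g,n}\,\E Z(u).
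\]

Consider a disc with boundary length $\ell$ and $j\ge2$ labelled cusps, together with a union $S$ of disjoint blocks in it. The boundary may belong to $S$. Give this marked disc the weight $(\mu^j/j!)\prod_{\gamma\in S}(e^{uf_\gamma}-1)$. Let $\beta(\ell)$ be the total integrated weight of those marked discs that are the smallest cap of one of their blocks, and put
\[
\nu:=\mu\delta_0+\beta(\ell)\,\ell\,d\ell .
\]
Note that $\beta=O(\mu^2)$, and that $\beta$ vanishes for $\ell>4L$.

Given an admissible set on $X$, delete the maximal elements among the smallest caps of its blocks. What remains is an arbitrary unmarked surface of genus $g$ containing the six special cusps. The integration formula and \eqref{gf} give
\begin{equation}\label{GT}
G(\mu,u)=T_{g,6},\qquad\text{computed for this $\nu$.}
\end{equation}
The same deletion shows that the marked discs not counted by $\beta$ have total weight $W(\ell)$.

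For a disc counted by $\beta$, there are two cases. If some block fills a subsurface adjacent to the boundary, then this block is unique, and the boundary may be marked or not. The other boundaries of the subsurface are cusps, or bound arbitrary marked discs. If there is no such block, then the boundary is marked and the rest is counted by $W$. Therefore
\begin{equation}\label{fix}
\beta(\ell)=\bigl(e^{uf(\ell)}-1\bigr)W(\ell)+e^{uf(\ell)}\sum_{j\ge2}\frac1{j!}\int K_j(\ell,x;u)\,\omega^{\otimes j}(dx).
\end{equation}
Here $\omega:=\mu\delta_0+(\beta+W)(x)\,x\,dx$, and $K_j$ is the integral of
\[
\sum_{B\text{ filling}}\ \prod_{\gamma\in B}\bigl(e^{uf_\gamma}-1\bigr)
\]
over the moduli space of spheres with boundary lengths $\ell,x_1,\dots,x_j$.

By Lemma \ref{Lgeo}, $K_j$ vanishes unless $j\le C$ and $\ell+\sum x_i\le4L$. Any two filling blocks meet, so their number is bounded. Thus $K_j$ is an entire function of $u$ with values in the bounded functions, and it vanishes at $u=0$.

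\subsection{Solving the equation}

\begin{proposition}\label{Psol}
There are $u_0>0$ and an analytic function $\mu_c(u)$, with $\mu_c(0)=\mu_c$, such that the following holds for $0\le u\le u_0$. The series $R$, $\log c_0$, $c_k$ and $G$ converge for $|\mu|<\mu_c(u)$. For $0\le\mu<\mu_c(u)$, put $t=\mu/\mu_c(u)$, $\xi=\sqrt{1-t}$ and $\chi=2g+4$. Then
\begin{equation}\label{Gform}
G=\xi^3\exp\bigl(\chi\varphi+e_g(\xi,u)\bigr),\qquad \varphi:=-\log\cA=-\tfrac52\log\xi+h(\xi,u).
\end{equation}
The function $h$ is analytic on $[0,1]\times[0,u_0]$, and $e_g$ is Lipschitz there, uniformly in $g$. Moreover, for $|\vartheta|\le\pi$,
\begin{equation}\label{decay}
\Bigl|\frac{c_0(\mu e^{i\vartheta})}{c_0(\mu)}\Bigr|^{-4}\ge1+\frac{c\,t\,\vartheta^2}{(1-t)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Treat $r=R$ and $u$ as parameters. The unknowns are $\mu$ and $\beta$, the latter in the Banach space of bounded Borel functions on $[0,4L]$. The equations are $Y(r)=0$ and \eqref{fix}, with $W=-\int_0^rYI_\ell$. They are analytic. At $u=0$ they read
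\[
\mu+\int I_\ell(r)\beta(\ell)\ell\,d\ell=y(r),\qquad\beta=0,
\]
which is an invertible linear system. The implicit function theorem gives an analytic solution $\mu=\Psi(r,u)$, $\beta=\beta_{r,u}$ for $|r|\le2r_c$ and small $|u|$. By uniqueness, it vanishes at $r=0$.

Differentiate the system in $r$. The partial derivative of $W$ is $-Y(r)I_\ell(r)=0$, so the only inhomogeneous term is $Y'(r)=M_0$. Hence
\[
\partial_r\Psi=M_0\cdot(1+O(u)).
\]
At $u=0$, the only zero of $M_0=J_0(2\pi\sqrt{2r})$ in $|r|\le2r_c$ is the simple zero $r_c$. For small $u$ there is therefore a single zero $r_c(u)$, which is simple and real. Put $\mu_c(u):=\Psi(r_c(u),u)$. Then $\Psi$ increases on $[0,r_c(u)]$, and $\xi$ is an analytic coordinate on this closed interval. Also,
\begin{equation}\label{M0}
|\mu_c(u)-\Psi|\le C|M_0|^2\quad(|r|\le2r_c),\qquad M_0\asymp\xi\quad(0\le r\le r_c(u)).
\end{equation}

Inverting $\Psi$ near $0$ gives power series in $\mu$ that solve the system. They are the combinatorial ones, since the right side of \eqref{fix} is at least quadratic in $\nu$, and so determines the coefficients recursively. The series in the statement have non-negative coefficients by Lemma \ref{Lpos}, and are analytic along $[0,\mu_c(u))$. Pringsheim's theorem gives their convergence, and then $|R|\le r_c(u)$.

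By Lemma \ref{Lzeros}, the simple zero $z_*^2$ and the function $\tilde\eta$ in \eqref{norm} continue analytically to small $u$. The function $\zeta(0)/\zeta(z_*^2z^2)$ changes by $O(u)$ on a disc of radius larger than $1$. Hence the $c_k$ of $\tilde\eta$ change by $O(u)$, uniformly in $k$, and $\tilde\eta$ stays in a fixed class $\cK$. Both $M_0$ and $z_*^2=M_0/\zeta(0)$ are $\xi$ times a positive analytic function. Now \eqref{Gform} follows from \eqref{GT}, \eqref{scale} and Proposition \ref{PK}(iv).

It remains to prove \eqref{decay}. Write $\log c_0=\sum a_j\mu^j$, where $a_j\ge0$, and $a_1=2\pi^2$ by \eqref{der}. The left side of \eqref{decay} is $e^{4U(\vartheta)}$, with
\[
U(\vartheta)=\sum_ja_j\mu^j(1-\cos j\vartheta)\ge ct\vartheta^2.
\]
This suffices when $1-t$ is bounded below. For $t$ close to $1$, \eqref{M0} gives $e^{4U}\ge c|1-te^{i\vartheta}|^2/(1-t)^2$. This proves \eqref{decay} for $C(1-t)\le|\vartheta|\le\pi$, if $C$ is large. For smaller $\vartheta\ne0$, use $U(\vartheta)\ge U(p\vartheta)/p^2$, with an integer $p$ such that $C\le p|\vartheta|/(1-t)\le2C$.
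\end{proof}

\subsection{Extracting coefficients}

Let $\delta:=\mu\,\partial_\mu$. We claim that, uniformly in $u$,
\begin{equation}\label{dphi}
\delta\varphi\asymp\frac t{1-t},\qquad\delta^2\varphi\asymp\frac t{(1-t)^2},\qquad\delta^3\varphi=O\Bigl(\frac t{(1-t)^3}\Bigr).
\end{equation}
The upper bounds, and the lower bounds near $t=1$, follow from \eqref{Gform}. Since $G$ is $\chi$-positive, $\chi^{-1}\log G-\log c_0$ is convex in $\log\mu$. Letting $g\to\infty$, so is $\varphi-\log c_0$. Thus $\delta^2\varphi\ge2\pi^2\mu$, which gives the remaining bounds.

For integers $k\ge1$ and $\chi\ge4$, define $\mu_*$ and $s>0$ by
\begin{equation}\label{saddle}
\chi\,\delta\varphi(\mu_*)=k,\qquad s^2=\chi\,\delta^2\varphi(\mu_*).
\end{equation}
By \eqref{dphi}, $s^2(1-t)^2\asymp k\chi/(k+\chi)$ at $\mu_*$.

\begin{lemma}\label{Lllt}
Let $P$ be $\chi$-positive and convergent for $|\mu|<\mu_c(u)$.
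\begin{enumerate}
\item[(i)] We have $[\mu^k]P\le Cs^{-1}\mu_*^{-k}P(\mu_*)$.
\item[(ii)] Let $k,\chi\to\infty$. Suppose that, for every real $\lambda$, the values of $Pe^{-\chi\varphi}$ at $\mu_*e^{\lambda/s}$ and at $\mu_*$ have ratio tending to $1$. Then $[\mu^k]P\sim(2\pi s^2)^{-1/2}\mu_*^{-k}P(\mu_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ have generating function $w\mapsto P(\mu_*w)/P(\mu_*)$. By $\chi$-positivity and \eqref{decay},
\begin{equation}\label{dom}
|\E e^{i\vartheta\Xi}|\le(1+cs^2\vartheta^2/\chi)^{-\chi/4}\le(1+cs^2\vartheta^2/4)^{-1},\qquad|\vartheta|\le\pi.
\end{equation}
Fourier inversion gives (i). In (ii), $\chi\,\delta^3\varphi/s^3=O(1/(s(1-t)))\to0$. Taylor's formula then gives $\E e^{\lambda(\Xi-k)/s}\to e^{\lambda^2/2}$. So the characteristic functions converge too, and (ii) follows by Fourier inversion, with \eqref{dom} for dominated convergence.
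\end{proof}

For the rest of the section, $k=n-6$ and $\chi=2g+4$. Let $\kappa:=\sqrt{\chi/(\chi+k)}$.

\begin{proposition}\label{Pmom}
There is a function $q$, analytic on $[0,1]\times[0,u_0]$, with $\partial_\kappa q(0,u)=0$, such that, as $n\to\infty$ and $0\le u\to0$,
\[
\log\E Z(u)=\frac{k^2}{k+\chi}\int_0^uq(\kappa,w)\,dw+o(1).
\]
Moreover, $[\mu^k]G\asymp s^{-1}\mu_*^{-k}G(\mu_*,u)$.
\end{proposition}

\begin{proof}
By \eqref{Gform} and \eqref{dphi}, $\xi^2\delta\varphi/t$ and $\xi^4\delta^2\varphi/t$ are positive analytic functions of $(\xi,u)$. The first equation in \eqref{saddle} can be written
\[
\kappa=\xi\,(\xi^2+\xi^2\delta\varphi)^{-1/2}.
\]
The right side is analytic in $\xi\in[0,1]$, fixes $0$ and $1$, and has positive derivative. Thus, at $\mu_*$, both $\xi/\kappa$ and $t/(1-\kappa)$ are positive analytic functions of $(\kappa,u)$. It follows that replacing $u$ by $0$ changes $\xi$, $s$ and $e^{e_g}$ by factors $1+o(1)$.

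Let $\Xi$ be as in the previous proof, with $P=G$. Passing to a subsequence, we may assume that $\chi\to\infty$ or that $\chi$ is constant. In the first case, Lemma \ref{Lllt}(ii) applies by \eqref{Gform}.

In the second case, $k(1-t)\to5\chi/4$ and $s(1-t)\to\sqrt{5\chi/4}$. By \eqref{Gform}, $(1-t)\Xi$ converges to the Gamma law with shape $(5\chi-6)/4$. By \eqref{dom}, $\PP(\Xi=k)/(1-t)$ tends to the density of this law at $5\chi/4$.

In both cases, $s\,\PP(\Xi=k)$ has a positive limit, which is the same for $u$ and for $0$. This proves the last claim. Since $\E Z(u)=[\mu^k]G(\cdot,u)/[\mu^k]G(\cdot,0)$, it also shows that
\[
\log\E Z(u)=\Lambda(u)-\Lambda(0)+o(1),\qquad\Lambda(u):=\chi\varphi(\mu_*,u)-k\log\mu_*.
\]
By \eqref{saddle}, $\Lambda'=kp$, where, with $\partial_u\varphi$ taken at fixed $\mu$,
\begin{equation}\label{p}
p:=\frac{\partial_u\varphi}{\delta\varphi}=\frac{\partial_uh}{\delta\varphi}-\frac{\mu_c'(u)}{\mu_c(u)}.
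\end{equation}
Since $\nu=\mu\delta_0+O(\mu^2)$, we have $\partial_u\varphi=O(\mu^2)$. So $p$ is analytic at $\xi=1$ and vanishes there. The second expression shows that $p$ is analytic at $\xi=0$, with no linear term. Hence $q:=p/(1-\kappa^2)$ has the stated properties, and $k(1-\kappa^2)=k^2/(k+\chi)$.
\end{proof}

\subsection{The limit law}

\begin{lemma}\label{Lbad}
The expected number of non-local blocks is $O(1)$.
\end{lemma}

\begin{proof}
Let $B$ be a non-local block that is not a simple geodesic. Then $\Sigma(B)$ contains a special cusp, or has a boundary geodesic that bounds no cap. Indeed, otherwise $X$ would be the union of $\Sigma(B)$ and some caps, and would have no special cusp.

Blocks whose subsurfaces share a cusp, or a side of a boundary geodesic, must meet. By Lemma \ref{Lgeo}, there are boundedly many of them. It is therefore enough to count the simple geodesics of length at most $4L$ that bound no cap.

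By the integration formula, \eqref{V1} and \eqref{V2}, those that are non-separating or separate two special cusps contribute $O(1)$. The others cut off a piece of genus $h\ge1$ without special cusps. They contribute at most $C[\mu^k]P/[\mu^k]T_{g,6}$, where $u=0$ and
\[
P=\sum_{h=1}^gT_{h,1}T_{g-h,7}.
\]
This series is $\chi$-positive, and $P\le CT_{g,6}$ by \eqref{gam} and \eqref{Tsize}. Lemma \ref{Lllt}(i) and the last claim of Proposition \ref{Pmom} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
\emph{Convergence.} For $0\le f\le1$, define
\[
\alpha_f(\theta):=q(\sqrt\theta,0),\qquad\sigma_f^2(\theta):=\partial_uq(\sqrt\theta,0).
\]
We have $k^2/(k+\chi)=v+O(1)$ and $\kappa^2=\theta+O(1/(2g+n))$. The function $\alpha_f$ is Lipschitz, because $\partial_\kappa q(0,0)=0$. Proposition \ref{Pmom} and Lemmas \ref{Lgeo} and \ref{Lbad} thus verify the hypotheses of Lemma \ref{Lkey}, with $\alpha=\alpha_f(\theta)$ and $\sigma^2=\sigma_f^2(\theta_0)$. Since $\E|N_f-N|=O(1)$ by Lemma \ref{Lbad}, the convergence follows. By scaling, it holds for all $f\ge0$.

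In general, write $f=f_+-f_-$, and consider a subsequential joint limit of the two normalized counts. All its linear combinations with non-negative coefficients are normal. Their cumulants of order at least $3$ are polynomials in the coefficients, and hence vanish identically. So the result holds with $\alpha_f=\alpha_{f_+}-\alpha_{f_-}$ and $\sigma_f^2=2\sigma_{f_+}^2+2\sigma_{f_-}^2-\sigma_{|f|}^2$.

\smallskip
\emph{Positivity at $\theta_0=1$.} From now on, $f=\mathbf 1_{[a,b]}$. By \eqref{der} and \eqref{dot}, the derivative of $\cA$ at $\nu=0$ in the direction $\delta_\ell$ is
\[
\int_0^{1/2}z^2\dot\eta\,dz=-\frac{\sinh(\ell/2)}\ell .
\]
In particular, $1-\kappa^2\sim\delta\varphi\sim4\pi^2\mu$ as $\mu\to0$. Writing $\beta=\beta_2\mu^2+O(\mu^3)$, we obtain from \eqref{p}
\[
q(1,u)=\frac1{2\pi^2}\int\sinh(\ell/2)\,\partial_u\beta_2(\ell)\,d\ell .
\]
Now $\beta_2(\ell)$ is a polynomial in $e^u-1$ with non-negative coefficients. Its linear coefficient is at least $f(\ell)/2$. Thus $\sigma_f^2(1)>0$.

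\smallskip
\emph{Positivity at $\theta_0<1$.} Consider a Weil--Petersson random disc with five cusps and given boundary length $\ell$. We claim that its number of interior geodesics with length in $[a,b]$ is not almost surely constant.

Cut the disc into a chain of four pairs of pants along curves $\gamma_1,\gamma_2,\gamma_3$, in this order. On the connected analytic hypersurface $\{\ell(\gamma_2)=b\}$ of Teichm\"uller space, every interior geodesic $\gamma\neq\gamma_2$ has unbounded length. This is clear for $\gamma_1$ and $\gamma_3$. If $\gamma$ crosses some $\gamma_i$, twist along $\gamma_i$. Otherwise $\gamma$ fills a pair of pants adjacent to $\gamma_1$ or $\gamma_3$, and is at least half as long as that curve, as in Lemma \ref{Lgeo}.

By analyticity, there is a point of the hypersurface at which no such $\gamma$ has length $a$ or $b$. Near this point, the count takes different values on the two sides of the hypersurface. This proves the claim.

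Choose $\varepsilon>0$ so small that geodesics of length at most $\varepsilon$ are simple and disjoint, and are crossed by no geodesic of length at most $b$. By the claim, there is a set $E\subset(0,\varepsilon]$ of positive measure such that, for $\ell\in E$, every atom of the above count has mass at most $1-c$.

Let $U$ be the number of five-cusped discs in $X$ with geodesic boundary of length in $E$. For $n>10$ these discs are disjoint, so $U\le n$. Since $g=O(n)$, \eqref{V1} gives
\[
\E U\ge c\binom n5\frac{V_{g,n-4}}{V_{g,n}}\ge cn.
\]
Hence $\PP(U\ge cn)\ge c$.

Changing the hyperbolic structures inside these discs neither creates nor destroys such a disc. By the integration formula, given their complement, the discs are therefore independent and Weil--Petersson distributed. Conditionally, $N_f$ is a constant plus the sum of their counts. By the Kolmogorov--Rogozin inequality, each of its atoms has mass at most $C/\sqrt U$. So, with probability bounded below, $N_f$ lies outside any given interval of length $c'\sqrt n$, if $c'$ is small. Since $v\asymp n$, this excludes $\sigma_f(\theta_0)=0$.

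The last statement of the theorem follows by considering subsequences along which $\theta$ converges.
\end{proof}

\begin{remark}\label{Rsharp}
Suppose that $n\to\infty$ but $v=O(1)$. By \eqref{V1}, the expected number of caps with $j\ge2$ cusps and boundary length at most $4L$ is at most
\[
C\binom nj\frac{V_{0,j+1}V_{g,n-j+1}}{V_{g,n}}\le\frac{(Cn)^j}{g^{j-1}}.
\]
These bounds sum to $O(1)$, and each cap is the smallest cap of boundedly many blocks. With Lemma \ref{Lbad}, the number of short geodesics has bounded mean. Being an integer, the number of lengths in $[a,b]$ cannot be asymptotically normal.
\end{remark}

\section{Tight geodesics}

Here moments of fixed order suffice. We take $u=0$ and $\chi=2g-2$. By \eqref{der}, $\partial_\mu\cA=-z_*$. Thus the point $\mu_{g,n}:=\mu_*$ of \eqref{saddle}, for $k=n$, is the unique solution of
\begin{equation}\label{mugn}
(2g-2)\,\mu\,z_*(\mu)=n\,\cA(\mu).
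\end{equation}

In this section, a \emph{curve} is a non-trivial isotopy class of simple closed curves on $\bar X$, and its length is the least length of a representative in $X$. We use the following results of \cite[Sections 2--3]{BL} and \cite{BZ}. Almost surely, each curve has a unique shortest representative. It is a simple tight geodesic, and disjoint curves have disjoint representatives. If $\Gamma$ is an ordered multicurve with $j$ components, which cuts $\bar X$ into pieces of types $(g_i,m_i)$, then
\begin{equation}\label{tightint}
\sum_n\frac{\mu^n}{n!}V_{g,n}\,\E\sum_{\Gamma'}\phi(\ell(\Gamma'))
=C_\Gamma\int\phi(x)\prod_iT_{g_i,m_i}(x^{(i)})\,x_1\cdots x_j\,dx.
\end{equation}
Here $\phi\ge0$, $\Gamma'$ runs over the mapping class group orbit of $\Gamma$, and $x^{(i)}$ lists the boundary lengths of the $i$th piece. The constant $C_\Gamma$ is bounded in terms of $j$, and equals $2^{-j}$ if $\Gamma$ is non-separating. The tight volumes are
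\[
T_{g,m}(x)=\sum_d\br d_g\prod_i\frac{x_i^{2d_i}}{(2d_i+1)!}.
\]
In particular, \eqref{tightint} is $\chi$-positive.

\begin{proof}[Proof of Theorem \ref{Ttight}]
Multiply all lengths by the factor in the statement. Fix $K>0$, an integer $j\ge1$, and a finite union of intervals $J\subset[0,K]$ of positive measure. Let $Y_j$ count the ordered non-separating multicurves with $j$ components and all lengths in $J$. Let $S_j$ count the separating multicurves with at most $j$ components, each of length at most $3K$. We first prove that, in both models,
\begin{equation}\label{two}
\E Y_j\to\Bigl(\int_J\frac{\cosh t-1}t\,dt\Bigr)^j,\qquad\E S_j\to0.
\end{equation}

Boltzmann expectations are obtained by dividing \eqref{tightint} by $T_{g,0}$. When the $z_*x_i$ are bounded, Proposition \ref{PK}(ii) and \eqref{scale} give
\[
T_{h,m}(x)=T_{h,m}\Bigl(\prod_i\frac{\sinh(z_*x_i)}{z_*x_i}+O\Bigl(\frac1{h+1}\Bigr)\Bigr).
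\]
By Corollary \ref{Cvol}, $T_{g-j,2j}\sim(4z_*^2)^jT_{g,0}$. Each curve in $Y_j$ therefore contributes $2\sinh^2(z_*x)\,dx/x$. With $t=2z_*x$, this is $(\cosh t-1)\,dt/t$.

For $S_j$, use \eqref{Tsize}. The powers of $z_*$ and $\cA$ cancel. There are boundedly many dual graphs, and the sum over the genera of the pieces is $O(1/g)$ by \eqref{gam}. This proves \eqref{two} in case (i), uniformly in $\mu$.

In case (ii), let $P$ be the series \eqref{tightint} for $Y_j$, or the corresponding sum for $S_j$. Suppose first that $n\to\infty$. The expectation is
\[
\frac{[\mu^n]P}{[\mu^n]T_{g,0}}=\frac{n\,[\mu^n]P}{[\mu^n]\,\mu T_{g,1}}.
\]
Between $\mu_*$ and $\mu_*e^{\lambda/s}$, the quantities $\mu$, $z_*$ and $\cA$ change by factors $1+o(1)$. So Lemma \ref{Lllt}(ii) applies to $\mu T_{g,1}$, by \eqref{scale} and Proposition \ref{PK}(iv). By the uniform estimate just proved, it also applies to the series for $Y_j$. For $S_j$ we use Lemma \ref{Lllt}(i). Finally, $\mu T_{g,1}\sim nT_{g,0}$ at $\mu_*$, by Corollary \ref{Cvol} and \eqref{mugn}. This gives \eqref{two}.

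If $n$ is constant, take $\mu=\lambda/\chi$ with $\lambda\ge0$. Then $T_{g,0}/V_{g,0}\to e^{4\pi^2\lambda}$ by Corollary \ref{Cvol}. Also, $P/V_{g,0}$ tends to $e^{4\pi^2\lambda}$ times the limit in \eqref{two}. These series in $\lambda$ have non-negative coefficients, so their coefficients converge. Thus \eqref{two} holds again, and the general case follows by taking subsequences.

Next, call a curve of length at most $K$ \emph{isolated} if it crosses no other such curve. Suppose that a multicurve $\Gamma$ counted by $Y_j$ is crossed by a curve of length at most $K$. Some arc of that curve is essential in $\bar X$ cut along $\Gamma$. A neighbourhood of this arc and of the boundaries that it joins is a pair of pants. Its boundary curves are non-contractible and have length at most $3K$. So $\Gamma$ is contained in a multicurve counted by $S_{j+2}$.

If $N(J)$ is the number of isolated curves with length in $J$, it follows that $|(N(J))_j-Y_j|\le C_jS_{j+2}$. By \eqref{two} and the method of moments, the lengths of the isolated curves converge to $\cP$ on $[0,K]$. With probability tending to $1$, we have $S_3=0$, and then every curve of length at most $K$ is isolated.

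It remains to show that, when $S_3=0$, every tight geodesic $\gamma$ of length at most $K$ is simple. View $\gamma$ as a graph in $\bar X$, choose a spanning tree, and consider the image of its fundamental group in $\pi_1(\bar X)$.

If this image is not cyclic, then two fundamental cycles do not commute, and they generate a free group of rank $2$. A neighbourhood of the tree and the two corresponding edges is then an essential pair of pants or one-holed torus. Its boundary has length at most $2K$, which contradicts $S_3=0$.

So the image is cyclic. Essential simple loops are not proper powers, so it is generated by a simple cycle $\tau$ of the graph, and $\gamma$ is homotopic to $\tau^p$ for some $p\ne0$. The closed walk $\gamma$ splits into simple cycles, each trivial or homotopic to $\tau^{\pm1}$. Hence $\gamma$ is at least as long as the $|p|$-fold iterate of the shortest representative of $\tau$. By tightness, it equals this iterate. Being primitive, it is simple.
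\end{proof}

\section{Open problems}

We end with some questions that our arguments do not settle.

\begin{enumerate}
\item Is the number of Laplace eigenvalues of $X_{g,n}$ below a fixed level in $(0,1/4)$ asymptotically normal when $v\to\infty$? This count is not a function of the short geodesics alone.

\item How fast may the support of $f$ grow with $n$? The degree bound $D$ then grows as well, and blocks of three or more geodesics should eventually contribute.

\item Budd and Lions \cite{BL} also conjecture a Poisson limit for the length spectrum of Brownian surfaces of large genus. Can this be deduced from Theorem \ref{Ttight}(ii), by letting $n\to\infty$ first?
\end{enumerate}

\end{document}
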